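\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T_N}
\newcommand{\E}{\mathbf E}
\newcommand{\G}{\mathcal G_\beta}
\newcommand{\HH}{\mathcal H}
\newcommand{\II}{\mathcal I}
\newcommand{\LSI}{\mathrm{LSI}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\dist}{dist}

\title{Uniqueness of ergodic component for $\nabla\phi$ systems\\ with potentials which are convex only at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study gradient interface models whose potential is uniformly convex outside a compact set and grows polynomially, such as the quartic double well. At high temperature, every tilt in a prescribed bounded set carries exactly one ergodic $\nabla\phi$-Gibbs measure. For steep tilts this holds at any temperature. In both regimes we obtain a volume-independent log-Sobolev inequality and strict convexity of the surface tension. For bounded measurable perturbations of a uniformly elliptic potential we prove high temperature uniqueness at all tilts. An example shows that quadratic growth alone does not give uniqueness at high temperature.
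\end{abstract}

\section{Introduction}

\subsection{The setup}

An interface in $\R^{d+1}$, $d\ge2$, is described by heights $\phi:\Z^d\to\R$. For a bond $b=(x,x+e_i)$, $1\le i\le d$, let $\nabla\phi(b)=\phi(x+e_i)-\phi(x)$. Given the heights outside a finite set $\Lambda$, the heights in $\Lambda$ have the law
\begin{equation}\label{spec}
\frac1Z\exp\Big(-\beta\sum_{b\cap\Lambda\ne\emptyset}U(\nabla\phi(b))\Big)\prod_{x\in\Lambda}d\phi(x),
\end{equation}
where $\beta>0$ is the inverse temperature and $U$ is the potential. Except in Theorem \ref{limits}(a), we assume that $U=V+g$ with $V,g$ even, $g$ bounded and measurable, and
\begin{equation}\tag{A0}\label{A0}
V\in C^2(\R),\qquad V(0)=0,\qquad V''\ge C_1>0,\qquad V(2s)\le C_VV(s).
\end{equation}
In particular, $V$ grows at most polynomially and $V(s+t)\le C_V(V(s)+V(t))$.

\subsection{General definitions and notation}

\subsubsection{$\nabla\phi$-Gibbs measures}

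A probability measure on the gradient fields $\eta=\nabla\phi$ is a \emph{$\nabla\phi$-Gibbs measure} if, for every box $\Lambda$, its conditional law given $\{\eta(b):b\cap\Lambda=\emptyset\}$ is the one induced by \eqref{spec}. We write $\mu[F]$ for expectations and $\tau_x$ for the shifts. Let $\G$ be the set of shift-invariant $\nabla\phi$-Gibbs measures with $\mu[U(\eta(b))]<\infty$ for all $b$. If $U$ grows quadratically, this is the square-integrable class of \cite{FS,CD}. For $u\in\R^d$ put $u_b=u_i$ when $b$ has direction $e_i$. The measure $\mu$ has \emph{tilt} $u$ if $\mu[\eta(b)]=u_b$ for all $b$.

\subsubsection{Torus measures and log-Sobolev inequalities}

Let $\T=(\Z/N\Z)^d$, $N\ge3$. The \emph{torus measure} $\mu_{N,u}$ lives on the affine space $\{u+\nabla\phi:\phi\in\R^{\T}\}$ and has density $Z_N(u)^{-1}\exp(-\beta\sum_bU(\eta(b)))$. It is shift-invariant with tilt $u$. The finite volume \emph{surface tension} is $\sigma_N(u)=-N^{-d}\log Z_N(u)$.

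We give this space the norm $|\eta|^2=\sum_b\eta(b)^2$ and write $Df$ for the corresponding gradient. A measure $\mu$ on a Euclidean space satisfies $\LSI(\rho)$ if $\Ent_\mu(f^2)\le\frac2\rho\mu[|Df|^2]$ for all smooth $f$. We use the following facts, see \cite{BGL}.
\begin{itemize}
\item A density $e^{-H}$ on a convex set with $D^2H\ge\rho$ satisfies $\LSI(\rho)$ (Bakry--\'Emery).
\item Adding $W$ to $H$ changes the best constant by a factor of at most $e^{\operatorname{osc}W}$ (Holley--Stroock).
\item $\LSI(\rho)$ implies $\Var_\mu F\le\rho^{-1}\mu[|DF|^2]$ and $\log\mu[e^{F-\mu[F]}]\le\|DF\|_\infty^2/(2\rho)$ (Herbst).
\end{itemize}

\subsection{Results}

Funaki and Spohn \cite{FS} proved that each tilt carries exactly one ergodic $\nabla\phi$-Gibbs measure when $0<C_1\le U''\le C_2$. Sheffield \cite{Sh} treated much more general convex potentials. Without convexity the statement can fail: Biskup and Koteck\'y \cite{BK} found a potential with two ergodic measures of zero tilt. Buchholz \cite{Bu} analysed their family further, again at zero tilt.

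The closest earlier result is due to Cotar and Deuschel \cite{CD}, following their work with M\"uller \cite{CDM}. They prove uniqueness at every tilt for $U=V+g$ with $C_1\le V''\le C_2$ and $g''\le0$, provided that for some $q\in[1,\infty)$
\begin{equation}\label{CDcond}
\beta\,\|g''\|_{L^q}^{2q}<\frac{C_1^{3q}}{2d\,4^q\,C_2^{q+1}}.
\end{equation}
(They count each bond twice, so their $\beta$ is half of ours.) Their method is to integrate out the odd sites, which leaves a uniformly convex Hamiltonian.

Later work concerns other regimes. At low temperature and small tilt, renormalisation gives strict convexity of the surface tension and Gaussian scaling limits \cite{ABKM,AK}. Buchholz, Cotar and Schweiger \cite{BCS} obtain existence and Gaussian scaling limits at zero tilt and all temperatures, when $U'(s)\ge\alpha s$ on $[0,\infty)$ and $U''$ is bounded. They point out that for general non-convex $U$ even the existence of an ergodic measure with a given non-zero tilt is open. As far as we know, uniqueness for non-convex potentials at non-zero tilt has not been extended beyond \cite{CD}, and it was not known for the double well $(s^2-1)^2$ at any temperature or tilt.

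Our main result needs no upper bound on $U''$. It assumes only
\begin{equation}\tag{A1}\label{A1}
U\in C^2(\R)\text{ is even},\qquad\liminf_{s\to\infty}U''(s)>0,\qquad\limsup_{s\to\infty}\frac{U(2s)}{U(s)}<\infty .
\end{equation}
By Lemma \ref{decomp} below, this implies \eqref{A0} after a constant is added to $U$.

\begin{thm}[Uniqueness of an ergodic $\mu_u$]\label{main}
Let $U$ satisfy \eqref{A1}. Suppose that one of the following holds, where $\beta_0,c_0,C_0>0$ depend only on $U$ and $d$, and $\beta_0$ also on $R$.
\begin{itemize}
\item[(a)] $|u|\le R$ and $\beta\le\beta_0$, where $R<\infty$ is arbitrary.
\item[(b)] For some $r\ge2$, $U''(s)/s^{r-2}$ stays between two positive constants as $s\to\infty$, and $\beta(1+|u|)^{r-2}\le c_0$.
\item[(c)] $\beta>0$ is arbitrary and $\min_i|u_i|\ge C_0(1+\beta^{-1/2})$.
\end{itemize}
Then $\G$ contains exactly one ergodic measure $\mu_u$ with tilt $u$, and $\mu_{N,u}\to\mu_u$ weakly. Moreover, for all $N\ge3$, the measure $\mu_{N,u}$ satisfies $\LSI(\beta C_1/6)$ and $D^2\sigma_N(u)\ge\frac56\beta C_1\,\mathrm{Id}$.
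\end{thm}

When $V''$ is bounded above we can treat all tilts, with no regularity at all on $g$.

\begin{thm}[Bounded perturbations]\label{rough}
There is $\varepsilon_d>0$, depending only on $d$, with the following property. Let $U$ satisfy \eqref{A0} with $V''\le C_2$, and let
\begin{equation}\tag{A2}\label{A2}
\beta\|g\|_\infty\le\varepsilon_d\,(C_1/C_2)^2 .
\end{equation}
Then for every $u\in\R^d$ the set $\G$ contains exactly one ergodic measure $\mu_u$ with tilt $u$, and $\mu_{N,u}\to\mu_u$ weakly.
\end{thm}

Theorem \ref{rough} contains the uniqueness theorem of \cite{CD}, up to a factor depending only on $d$ in the threshold for $\beta$; see Subsection \ref{examples}. One might hope to drop the hypotheses on the shape of $U$ at infinity, or the restrictions on the tilt in Theorem \ref{main}. The next result limits both hopes.

\begin{thm}[Two obstructions]\label{limits}
\begin{itemize}
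\item[(a)] Let $d=2$. There are a smooth even $U$ with $s^2/4-1\le U(s)\le Cs^2$ and a sequence $\beta_k\to0$ such that each $\mathcal G_{\beta_k}$ contains at least two ergodic measures with zero tilt.
\item[(b)] Let $U(s)=(s^2-1)^2$ and $\beta>0$. If $L$ is large and $\mu_{N,Le_1}$ satisfies $\LSI(\rho)$ for all $N$, then $\rho\le C(\beta,d)/L$.
\end{itemize}
\end{thm}

Part (b) concerns the log-Sobolev inequality only. We do not know whether uniqueness itself fails for the double well at such tilts. We also do not address the decay of covariances or the scaling limit, which \cite{CD} proves for its class.

The main tool is Theorem \ref{crit}. It says that non-convexity does not spoil the log-Sobolev inequality if each single bond is unlikely to be near the non-convex region. The hypothesis concerns only one-bond marginals, so it can be checked at a given tilt even if the inequality degenerates at other tilts. The proof uses extremal densities, as in Rothaus \cite{Ro}. It feeds a functional inequality back into Bochner's formula, as Veysseire \cite{Ve} does for the spectral gap. The additional ingredient is a joint minimisation over the density and over a set of bonds on which the potential is made convex. For uniform log-Sobolev inequalities with superquadratic potentials under a single linear constraint, see Menz and Otto \cite{MO}. Theorem \ref{rough} rests on the known idea that Gaussian convolution can restore convexity \cite{CDM,BB}, combined with F\"ollmer's covariance estimate \cite{Fo}.

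Section 2 proves the log-Sobolev inequality. Section 3 treats bounded perturbations and gives examples. Section 4 deduces existence and uniqueness from concentration on the torus, and Section 5 deals with the surface tension. Theorem \ref{limits} is proved in the appendix.

\section{Log-Sobolev Inequality}

Subsection 2.1 contains a general finite-dimensional criterion. In Subsection 2.2 we verify it for the torus measures.

\subsection{Definition and Main Result}

Let $E$ be a finite set and let $X\subset\R^E$ be an affine subspace with direction $G$. Fix $K,m>0$ and put $p=e^{-12K}$. Let $V,g\in C^2(\R)$ and $\zeta\in C^1(\R;[0,1])$ satisfy
\begin{equation}\label{hyp}
V''\ge1,\qquad g''\ge-K\zeta,\qquad|g'|\le m,\qquad|\zeta'|\le\frac p{200m}.
\end{equation}
For $t\in[0,1]$ let $\mu_t$ be the probability measure on $X$ with density proportional to $\exp(-\sum_b(V+tg)(\eta_b))$. We write $\zeta_b=\zeta(\eta_b)$.

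\begin{thm}\label{crit}
If $\mu_t[\zeta_b]\le p/8$ for all $b\in E$ and $t\in[0,1]$, then $\mu_1$ satisfies $\LSI(1/6)$.
\end{thm}

We first note that the log-Sobolev inequality absorbs a rare negative potential.

\begin{lemma}\label{absorb}
Let $\nu$ satisfy $\LSI(1/6)$ for some Euclidean structure, and let $\nu[\zeta_b]\le2p$. Then
\[
K\nu[\zeta_bf^2]\le\nu[|Df|^2]+\tfrac16\nu[f^2].
\]
\end{lemma}

\begin{proof}
The entropy inequality gives $12K\nu[\zeta_bf^2]\le\Ent_\nu(f^2)+\nu[f^2]\log\nu[e^{12K\zeta_b}]$. The entropy is at most $12\nu[|Df|^2]$, and $\nu[e^{12K\zeta_b}]\le1+e^{12K}\nu[\zeta_b]\le e^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
Restrict all measures to a large ball $\Omega\subset X$, and then mollify $V,g,\zeta$ with one kernel. This preserves \eqref{hyp}, and we may arrange that $\mu_t[\zeta_b]\le p/4$ for all $b,t$. The log-Sobolev inequality passes to the limit, so it suffices to work with smooth data on $\Omega$.

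The best log-Sobolev constant of $\mu_t$ is continuous in $t$ by Holley--Stroock, and it is at least $1$ at $t=0$. It is therefore enough to show:
\begin{center}
if $\mu=\mu_t$ satisfies $\LSI(1/12)$, then it satisfies $\LSI(1/6)$.
\end{center}
Since $tg$ also satisfies \eqref{hyp}, we write $g$ for $tg$.

\medskip\noindent\textbf{Step 1: A variational problem.}
For $S\subset E$ let $\mu^S$ have density proportional to $e^{-H_S}$, where
\[
H_S=\sum_{b\in E}V(\eta_b)+\sum_{b\notin S}g(\eta_b).
\]
Give $G$ the norm $|v|_S^2=|v|^2+\sum_{b\in S}v_b^2$, and let $D_S$ and $\Delta_S$ be its gradient and Laplacian. Then
\begin{equation}\label{dual}
|D_Sw|_S^2=\sup_{v\in G}\big(2\,dw(v)-|v|_S^2\big).
\end{equation}
For a probability measure $\nu=f^2\mu^S=e^w\mu^S$ with $0\le f\in H^1(\Omega)$ put
\[
\II_S(\nu)=4\mu^S[|D_Sf|_S^2]=\nu[|D_Sw|_S^2].
\]
With $\HH$ the relative entropy and $M=32m^2/p$, define
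\[
\Phi(\nu,S)=\II_S(\nu)-\tfrac13\HH(\nu|\mu)+M\sum_{b\in S}\big(p-\nu[\zeta_b]\big).
\]
The inequality $\Phi(\cdot,\emptyset)\ge0$ is $\LSI(1/6)$ for $\mu$. We show that $\Phi\ge0$ at a minimiser over all pairs $(\nu,S)$.

A minimiser exists, as in \cite{Ro}: the entropy grows at most logarithmically in the $H^1$ norm of $f$, and $H^1(\Omega)$ embeds compactly in some $L^{2+\epsilon}(\Omega)$. Fix one. Put
\[
L=\Delta_S-\langle D_SH_S,D_S\,\cdot\,\rangle_S,\qquad W=\sum_{b\in S}\big(\tfrac13g+M\zeta\big)(\eta_b).
\]
Then $f$ solves $-4Lf=\frac13f\log f^2+(W+\mathrm{const})f$ with Neumann boundary conditions. Elliptic regularity, together with the strong maximum principle and boundary lemma of \cite{Va} (which allow the term $f\log f$), shows that $f$ is positive and smooth on $\overline\Omega$. Hence
\begin{equation}\label{EL}
-2Lw-|D_Sw|_S^2-\tfrac13w-W=\mathrm{const}.
\end{equation}

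\medskip\noindent\textbf{Step 2: The minimiser satisfies $\LSI(1/6)$.}
Let $\nu'=h\nu$ be a probability measure with $h$ smooth and positive. Integration by parts gives
\[
\II_S(\nu')=\nu'[|D_S\log h|_S^2]+\nu'[-2Lw-|D_Sw|_S^2].
\]
Also $\HH(\nu'|\mu)=\HH(\nu'|\nu)+\nu'[w+\sum_{b\in S}g(\eta_b)]+\mathrm{const}$. By \eqref{EL},
\[
0\le\Phi(\nu',S)-\Phi(\nu,S)=\nu'[|D_S\log h|_S^2]-\tfrac13\HH(\nu'|\nu).
\]
This is $\LSI(1/6)$ for $\nu$ in the norm $|\cdot|_S$.

\medskip\noindent\textbf{Step 3: Bonds outside $S$ are rarely non-convex.}
Let $b\notin S$. Replacing $S$ by $S\cup\{b\}$ replaces $w$ by $w-g(\eta_b)+\mathrm{const}$. This adds $-2g'(\eta_b)v_b-v_b^2\le m^2$ inside the supremum in \eqref{dual}. So $\II_{S\cup\{b\}}(\nu)\le\II_S(\nu)+m^2$, and minimality yields
\begin{equation}\label{outside}
\nu[\zeta_b]\le p+m^2/M\le2p\qquad(b\notin S).
\end{equation}

\medskip\noindent\textbf{Step 4: Bochner's formula.}
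Let $a=D_Sw\in G$, with coordinates $a_b$, and let $\Gamma_2=\frac12L|a|_S^2-\langle a,D_SLw\rangle_S$. By Bochner's formula, $\Gamma_2$ is the squared Hilbert--Schmidt norm of the Hessian of $w$ plus $D^2H_S(a,a)$. Since $|\cdot|_S\ge|\cdot|$, we get
\[
\Gamma_2\ge\sum_{b\in E}\Big(|D_Sa_b|_S^2+\big(1-K\zeta_b1_{b\notin S}\big)a_b^2\Big).
\]
By Step 2 and \eqref{outside}, Lemma \ref{absorb} applies to $a_b$ for each $b\notin S$. Thus $\nu[\Gamma_2]\ge\frac56\nu[|a|^2]$.

On the other hand, differentiating \eqref{EL} in the direction $a$ gives
\[
2\Gamma_2-L_\nu|a|_S^2=\tfrac13|a|_S^2+dW(a),
\]
where $L_\nu=L+\langle a,D_S\,\cdot\,\rangle_S$ is the generator associated with $\nu$. As $\Omega$ is convex and $w$ satisfies the Neumann condition, the outer normal derivative of $|a|_S^2$ is non-positive. Hence $\nu[L_\nu|a|_S^2]\le0$. Moreover $|a|_S^2\le2|a|^2$ and $|\frac13g'+M\zeta'|\le m/2$. Therefore
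\[
\tfrac53\nu[|a|^2]\le\tfrac23\nu[|a|^2]+\tfrac m2\big(|S|\,\nu[|a|^2]\big)^{1/2},
\qquad\text{so}\qquad\nu[|a|^2]\le\tfrac14m^2|S|.
\]

\medskip\noindent\textbf{Step 5: Conclusion.}
We have $|Dw|\le2|a|$ and $\log\frac{d\nu}{d\mu}=w+\sum_{b\in S}g(\eta_b)+\mathrm{const}$. So $\II_\emptyset(\nu)\le4m^2|S|$. Now we use $\LSI(1/12)$ for $\mu$, which gives
\[
\HH(\nu|\mu)\le6\,\II_\emptyset(\nu)\le24m^2|S|.
\]
The function $F=\sum_{b\in S}\zeta_b$ has Lipschitz constant at most $\lambda=p|S|^{1/2}/(200m)$. The entropy inequality and Herbst's bound give
\[
\nu[F]-\mu[F]\le\inf_{s>0}\big(\HH(\nu|\mu)/s+6s\lambda^2\big)=\lambda\sqrt{24\HH(\nu|\mu)}\le p|S|/8.
\]
Thus $\nu[F]\le3p|S|/8$, and $\Phi(\nu,S)\ge-8m^2|S|+\frac58Mp|S|=12m^2|S|\ge0$.
\end{proof}

\subsection{Application to the torus measures}

\begin{lemma}\label{decomp}
If $U$ satisfies \eqref{A1}, then up to an additive constant it satisfies \eqref{A0} with $g\in C^2$ compactly supported.
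\end{lemma}

\begin{proof}
Choose $C_1>0$ with $U''\ge2C_1$ outside a compact set, and let $k=(2C_1-U'')_+$. Let $\tilde k$ be even, continuous and compactly supported, with $0\le\tilde k\le C_1$ and $\int\tilde k=\int k$. The function $\tilde k-k$ is even and has integral zero, so it equals $g''$ for an even, compactly supported $g$. Then $V=U-g$ has $V''\ge C_1$. Once $V(0)=0$, the ratio $V(2s)/V(s)$ is bounded near $0$ and near $\infty$, hence everywhere.
\end{proof}

The next two lemmas use only \eqref{A0}. Put
\[
V_i(s)=V(u_i+s)-V(u_i)-V'(u_i)s,\qquad Q_\lambda(s)=V(s+\lambda)+V(s-\lambda)-2V(s).
\]

\begin{lemma}\label{energy}
If $b$ has direction $e_i$, then $\mu_{N,u}[V_i(\eta(b)-u_i)]\le2/\beta+4d\|g\|_\infty$.
\end{lemma}

\begin{proof}
Let $F(\phi)=\beta\sum_{i,x}V_i(\phi(x+e_i)-\phi(x))\ge0$, with $\phi(0)=0$. Linear terms sum to zero on the torus, so the density of $\phi$ is proportional to $\exp(-F-\beta\sum_bg(\eta(b)))$. Convexity gives $F(\phi/2)\le F(\phi)/2$, whence $\int e^{-F/2}\le2^{N^d}\int e^{-F}$. Thus
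\[
\mu_{N,u}[e^{F/2}]\le\big(2e^{2d\beta\|g\|_\infty}\big)^{N^d}.
\]
Jensen's inequality and shift-invariance finish the proof.
\end{proof}

\begin{lemma}\label{spread}
Let $\ell>0$, $n\in\mathbb N$ and $\lambda=3\ell n$. For every bond $b$,
\[
\mu_{N,u}(|\eta(b)|\le\ell)\le\frac1{2n}+d\beta\Big(\max_{b'}\mu_{N,u}[Q_\lambda(\eta(b'))]+4\|g\|_\infty\Big).
\]
\end{lemma}

\begin{proof}
Write $\mu=\mu_{N,u}$ and $B=\{|\eta(b)|\le\ell\}$. Let $x$ be an endpoint of $b$ and $v=\nabla1_x$, and put $Y=\beta\sum_{b'\ni x}(Q_\lambda(\eta(b'))+4\|g\|_\infty)$. For $0\le s\le\lambda$ we have $Q_s\le Q_\lambda$. A change of variables and the arithmetic-geometric mean inequality therefore give
\[
\mu(B+sv)+\mu(B-sv)\ge2\mu[1_Be^{-Y/2}].
\]
The sets $B\pm3\ell jv$, $1\le j\le n$, are disjoint, so $\mu[1_Be^{-Y/2}]\le1/(2n)$. Finally, $1-e^{-Y/2}\le Y/2$.
\end{proof}

\begin{prop}\label{torusLSI}
In each case of Theorem \ref{main}, $\mu=\mu_{N,u}$ satisfies $\LSI(\beta C_1/6)$. For every bond $b$ and every smooth bounded $f$ with bounded gradient,
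\begin{equation}\label{scalar}
\mu[|Df|^2]+\beta\mu[U''(\eta(b))f^2]\ge\tfrac56\beta C_1\,\mu[f^2].
\end{equation}
\end{prop}

\begin{proof}
Take $V,g$ from Lemma \ref{decomp}. Put $K=1+\|g''\|_\infty/C_1$, $p=e^{-12K}$ and $m_0=1+\|g'\|_\infty$. Choose $\zeta$ equal to $1$ on the support of $g$ and to $0$ outside some interval $[-\ell,\ell]$, with $|\zeta'|\le C_1p/(200m_0)$. These choices depend only on $U$.

In the variable $\sqrt{\beta C_1}\,\eta$, the functions $\beta V$, $\beta g$ and $\zeta$ satisfy \eqref{hyp} with $m=m_0\sqrt{\beta/C_1}$. By Theorem \ref{crit} and Lemma \ref{absorb}, both assertions follow once we show that
\begin{equation}\label{goal}
\mu(|\eta(b)|\le\ell)\le p/8
\end{equation}
for the torus measures $\mu$ of all the potentials $V+tg$, $t\in[0,1]$. Lemmas \ref{energy} and \ref{spread} hold for these potentials uniformly in $t$.

In case (c), \eqref{goal} follows from Lemma \ref{energy}, the bound $V_i(s)\ge C_1s^2/2$ and Chebyshev's inequality.

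In cases (a) and (b), fix $n\ge8/p$ and $\lambda=3\ell n$. By Lemma \ref{spread}, it suffices to show that $\beta\mu[Q_\lambda(\eta(b))]$ becomes arbitrarily small as $\beta_0$, respectively $c_0$, tends to zero.

(a) Convexity gives $V'(s)\le V(2s)/s$ for $s>0$. Hence $Q_\lambda(s)\le2\lambda V'(|s|+\lambda)=o(V(s))$ as $|s|\to\infty$, that is, $Q_\lambda\le\epsilon V+C_\epsilon$ for every $\epsilon>0$. Lemma \ref{energy} gives $\beta\mu[V(\eta(b))]\le3$ for small $\beta$. So $\beta\mu[Q_\lambda(\eta(b))]\le3\epsilon+\beta C_\epsilon$.

(b) Here $V''(s)$ is comparable to $(1+|s|)^{r-2}$. Thus $Q_\lambda(s)\le C(1+|s|)^{r-2}$ and
\[
V_i(s)=s^2\int_0^1(1-t)V''(u_i+ts)\,dt\ge c|s|^r,
\]
with $c>0$ independent of $u$. For $\beta\le1$, Lemma \ref{energy} and H\"older's inequality give $\beta\mu[Q_\lambda(\eta(b))]\le C\big(\beta(1+|u|)^{r-2}+\beta^{2/r}\big)$.
\end{proof}

\section{Smoothing of Bounded Perturbations}

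In this section $g$ is only measurable. We show that adding independent noise to the heights produces a uniformly log-concave measure, and then give examples.

\subsection{Main Result}

\begin{prop}\label{smooth}
Under the assumptions of Theorem \ref{rough} there are $s_0,\rho>0$, independent of $N$ and $u$, with the following property. Let $\eta$ have law $\mu_{N,u}$ and let $(\xi_x)_{x\in\T}$ be i.i.d.\ $\mathcal N(0,s_0^2)$, independent of $\eta$. Then the law of $\eta+\nabla\xi$ satisfies $\LSI(\rho)$.
\end{prop}

\begin{proof}
Let $\epsilon=\sqrt{\varepsilon_d}$ be small, and put $\kappa=\epsilon C_1/C_2$ and $\kappa_1=\kappa^2/\epsilon$. After rescaling the heights and absorbing $\beta$ into the potential, we have
\[
\kappa_1\le V''\le\kappa,\qquad\|g\|_\infty\le\kappa^2 .
\]
In these units take $s_0=1$. Then $\eta+\nabla\xi=u+\nabla\psi$, where $\psi$ modulo constants has density proportional to
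\[
e^{-F(\psi)}=\int_{\R^{\T}}\exp\Big(-\sum_bU(u_b+\nabla\phi(b))-\tfrac12|\phi-\psi|^2\Big)d\phi .
\]
Fix $\psi$. Let $\E$ and $\cov$ refer to the probability measure proportional to the integrand. We have $\partial_x\partial_yF=1_{x=y}-\cov(\phi_x,\phi_y)$. The rows of this matrix sum to zero, since $F$ is unchanged when a constant is added to $\psi$. Therefore
\begin{equation}\label{hess}
D^2F(\alpha,\alpha)=\frac12\sum_{x\ne y}\cov(\phi_x,\phi_y)(\alpha_x-\alpha_y)^2 .
\end{equation}
We show that this is at least $\frac{\kappa_1}4|\nabla\alpha|^2$, which suffices by Bakry--\'Emery. Below, $C$ depends only on $d$.

\medskip\noindent\textbf{One site.}
Let $\E_x$ and $\cov_x$ refer to the law of $\phi_x$ given the other heights. Its potential is
\[
s\mapsto\tfrac12(s-\psi_x)^2+\sum_{y\sim x}U(s-\theta_y),\qquad\theta_y=\phi_y\pm u_i .
\]
This is a function with second derivative in $[1,1+2d\kappa]$, plus a function of oscillation at most $4d\kappa^2$. For small $\epsilon$, the Brascamp--Lieb and Cram\'er--Rao inequalities show that any such potential has variance in $[3/4,2]$.

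Let $[f]$ be the Lipschitz constant of $f$ for the metric $\varrho(s,t)=|s-t|+1_{s\ne t}$. Writing the covariance in terms of two independent copies, we get $|\cov_x(f,h)|\le5[f][h]$. Suppose that the potential is changed by a function $h$, within the above class. Linear interpolation of the potentials then shows that the mean of $f$ changes by at most $5[f][h]$. If a neighbour $\phi_y$ is replaced by $\phi_y'$, then $[h]\le\kappa|\phi_y-\phi'_y|+4\kappa^2\le\kappa\varrho(\phi_y,\phi_y')$.

\medskip\noindent\textbf{Covariance estimate.}
We recall the argument behind \cite{Fo}. Let $\delta_yf$ be the $\varrho$-Lipschitz constant of $f$ in the variable $\phi_y$, and let $A_{xy}=5\kappa1_{x\sim y}$. By the above, $\delta_x\E_xf=0$ and $\delta_y\E_xf\le\delta_yf+A_{yx}\delta_xf$. So $P=N^{-d}\sum_x\E_x$ satisfies $\delta Pf\le(1-N^{-d}(1-A))\delta f$ componentwise. Telescoping gives $\cov(f,h)=N^{-d}\sum_{n\ge0}\sum_x\E\cov_x(f,P^nh)$, and hence
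\begin{equation}\label{foll}
|\cov(f,h)|\le5\sum_{n\ge0}\langle\delta f,A^n\delta h\rangle .
\end{equation}
Expanding $A^n$ over paths and using Cauchy--Schwarz along each path, we have
\[
\sum_{x,y}(A^n)_{xy}(\alpha_x-\alpha_y)^2\le n^2(10d\kappa)^n|\nabla\alpha|^2 .
\]
For distinct non-adjacent $x,y$, only $n\ge2$ contributes to \eqref{foll} with $f=\phi_x$ and $h=\phi_y$. These pairs therefore contribute at most $C\kappa^2|\nabla\alpha|^2$ in absolute value to \eqref{hess}.

\medskip\noindent\textbf{Neighbours.}
Let $x\sim y$ and $m_x=\E_x\phi_x$. Then
\[
\cov(\phi_x,\phi_y)=\cov(m_x,\phi_y)=\E\cov_y(m_x,\phi_y)+\cov(\E_ym_x,m_y).
\]
The vectors $\delta\E_ym_x$ and $\delta m_y$ have $\ell^2$ norm at most $C\kappa$. By \eqref{foll}, the last term is at most $C\kappa^2$ in absolute value.

Let $m_x^0$ and $\cov_x^0$ be defined like $m_x$ and $\cov_x$, with $g$ replaced by $0$. Then $|m_x-m_x^0|\le C\kappa^2$, and
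\[
\partial m^0_x/\partial\phi_y=\cov_x^0(\phi_x,V'(\phi_x-\theta_y))\ge\tfrac34\kappa_1 .
\]
Thus $\cov_y(m_x,\phi_y)\ge\frac9{16}\kappa_1-C\kappa^2$. Altogether, \eqref{hess} is at least $(\kappa_1/2-C\kappa^2)|\nabla\alpha|^2=\kappa_1(\frac12-C\epsilon)|\nabla\alpha|^2$. It remains to take $\epsilon$ small.
\end{proof}

\subsection{Examples}\label{examples}

\begin{itemize}
\item[(a)] Every non-constant even polynomial with positive leading coefficient falls under Theorem \ref{main}(b), with $r$ its degree. For $(s^2-1)^2$ we obtain uniqueness for small $\beta$ and $|u|\le c\beta^{-1/2}$. At any temperature we obtain uniqueness when all $|u_i|$ are large.

\item[(b)] Theorem \ref{rough} applies, for small $\beta$, to $s^2+A\cos s$ with any $A$. It also applies to discontinuous potentials such as $s^2-A1_{|s|\le1}$. No condition like \eqref{CDcond} holds in these cases.

\item[(c)] Let $U=V+g$ be as in \cite{CD}, and take $V,g$ even by symmetrising. Let $g_h$ be the average of $g$ over intervals of length $h=(2\|g''\|_{L^q}/C_1)^q$. H\"older's inequality gives $-C_1/2\le g_h''\le0$ and $\|g-g_h\|_\infty\le C_1h^2/2$. Hence \eqref{CDcond} implies
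\[
\beta\|g-g_h\|_\infty\le\frac1{4d}(C_1/C_2)^{q+1}\le\frac1{4d}(C_1/C_2)^2 .
\]
Up to a constant depending on $d$, this is \eqref{A2} for the decomposition $U=(V+g_h)+(g-g_h)$.
\end{itemize}

\section{Uniqueness of ergodic component}

We now prove the existence and uniqueness statements of Theorems \ref{main} and \ref{rough} together. Step 1 extracts a concentration estimate from Sections 2 and 3. Steps 2 and 3 use only this estimate and \eqref{A0}. Throughout, $\beta$ and $u$ are fixed.

\subsection{Step 1: Concentration on the torus}

A \emph{wave} is a function $\cos(\theta+\sum_b\alpha_b\eta(b))$ with $\theta\in\R$ and $\alpha$ finitely supported.

\begin{lemma}\label{conc}
Let $F$ be a wave or a coordinate $\eta(b)$. There is $C_F$ such that, for all large $N$ and all $t\in\R^{\T}$,
\begin{equation}\label{C}
\log\mu_{N,u}\Big[\exp\sum_xt_x\big(F\circ\tau_x-\mu_{N,u}[F]\big)\Big]\le C_F\sum_xt_x^2 .
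\end{equation}
\end{lemma}

\begin{proof}
The function $\sum_xt_xF\circ\tau_x$ has Lipschitz constant at most $C|t|$, with $C$ depending only on $F$. Under the assumptions of Theorem \ref{main}, \eqref{C} follows from Proposition \ref{torusLSI} and Herbst's bound.

Under those of Theorem \ref{rough}, Proposition \ref{smooth} gives the same bound for $\eta+\nabla\xi$. Averaging $F(\eta+\nabla\xi)$ over $\xi$ yields $c_FF(\eta)$, where $c_F>0$ does not depend on $N$ for large $N$. Jensen's inequality then gives \eqref{C} for $\eta$.
\end{proof}

\subsection{Step 2: Existence of ergodic component}

By Lemma \ref{energy}, $\mu_{N,u}[V(\eta(b))]$ is bounded in $N$. So the periodically extended measures $\mu_{N,u}$ are tight. Any limit point $\mu$ is shift-invariant, has finite energy and has tilt $u$.

The law \eqref{spec} depends continuously on the boundary heights in total variation. For the measurable part $g$, this follows from the continuity of translations in $L^1_{\rm loc}$. Hence $\mu\in\G$.

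By \eqref{C}, the average of a wave $F$ over a box of side $n$ has $\mu$-variance at most $2C_Fn^{-d}$. The waves span a dense subspace of $L^2(\mu)$, so $\mu$ is ergodic.

\subsection{Step 3: Uniqueness}

Let $\gamma\in\G$ be ergodic with tilt $u$, and let $\mu$ be a limit point as in Step 2. We show that $\gamma=\mu$, which also gives the convergence of the whole sequence. Suppose not. Then $\gamma[F]=\mu[F]+3\epsilon$ for some wave $F$ and some $\epsilon>0$. The plan is to transplant a sample of $\gamma$ into the torus at a small cost, and to contradict \eqref{C}.

Let $N\to\infty$ along the subsequence defining $\mu$. Put $\Lambda=\{0,\dots,N-1\}^d$ and $\Lambda^\circ=\{1,\dots,N-2\}^d$. Take independent fields $\eta^1,\eta^2,\eta^3$ with laws $\gamma,\mu_{N,u},\mu_{N,u}$. Define $w^j:\Lambda\to\R$ by $w^j(0)=0$ and $\eta^j=u+\nabla w^j$ on the bonds of $\Lambda$. Given its values on $\Lambda\setminus\Lambda^\circ$, the triple $w=(w^1,w^2,w^3)$ has density proportional to $e^{-\beta H(w)}$, where
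\[
H(w)=\sum_{j=1}^3\sum_{b\cap\Lambda^\circ\ne\emptyset}U(u_b+\nabla w^j(b)).
\]

\begin{lemma}\label{sublin}
For each $\delta>0$ and each $j$, we have $\max_{x\in\Lambda}\E V(w^j(x)/(\delta N))\to0$.
\end{lemma}

\begin{proof}
For $j=2,3$, the bound \eqref{C} shows that $w^j(x)/\sqrt N$ is uniformly sub-Gaussian. This suffices, since $V$ grows at most polynomially.

Let $j=1$, and extend $w^1$ to $\Z^d$. By the mean ergodic theorem, $w^1(ne_i)/n$ converges in $L^2$. The limit is invariant under every shift, because $w^1(ne_i+e_k)-w^1(ne_i)$ is bounded in $L^2$. So it equals its mean, which is zero. Moving along the coordinate directions, we get $\max_{x\in\Lambda}\|w^1(x)\|_{L^2}=o(N)$. By \eqref{A0} and convexity,
\[
V\Big(\frac{w^1(x)}{\delta N}\Big)\le\frac{C_\delta}{dN}\sum_bV(\eta^1(b)-u_b),
\]
where the sum runs over a path of length at most $dN$ from $0$ to $x$. These variables are therefore uniformly integrable, and the claim follows.
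\end{proof}

Fix $\delta\in(0,1/8)$. Below, constants $C$ do not depend on $\delta$ or $N$. Put
\[
\theta(x)=\min\{1,\dist(x,\Lambda\setminus\Lambda^\circ)/(\delta N)\},\qquad
(Tw)^j(x)=(1-\theta(x))w^j(x)+\theta(x)w^{j-1}(x),
\]
with $j$ taken modulo $3$. The map $T$ fixes the values on $\Lambda\setminus\Lambda^\circ$, and it permutes the three fields where $\theta=1$. At the site $x$ it has determinant $(1-\theta(x))^3+\theta(x)^3\ge1/4$. (With only two fields the determinant would change sign.) At most $C\delta N^d$ sites have $\theta<1$, so $\det T\ge e^{-C\delta N^d}$.

Let $\mathcal L$ be the set of bonds of $\Lambda$ with an endpoint at which $\theta<1$. Only these bonds contribute to $H(Tw)-H(w)$. For $b=(x,y)\in\mathcal L$,
\[
u_b+\nabla(Tw)^j(b)=(1-\theta(y))\eta^j(b)+\theta(y)\eta^{j-1}(b)+(\theta(y)-\theta(x))(w^{j-1}(x)-w^j(x)).
\]
Since $|\theta(y)-\theta(x)|\le1/(\delta N)$, assumption \eqref{A0} gives $H(Tw)-H(w)\le C(Y+\delta N^d)$, where
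\[
Y=\sum_{j=1}^3\Big(\sum_{b\in\mathcal L}V(\eta^j(b))+\sum_{x\in\Lambda}V\Big(\frac{w^j(x)}{\delta N}\Big)\Big).
\]
By Lemmas \ref{energy} and \ref{sublin}, $\E Y\le C\delta N^d$ for large $N$.

Let $B=[N/4,3N/4]^d\cap\Z^d$. Let $\mathcal A$ be the event that $Y\le4\E Y$ and that the average of $F(\tau_x\eta^1)$ over $x\in B$ is at least $\mu[F]+2\epsilon$. By Markov's inequality and the ergodicity of $\gamma$, we have $\mathbf P(\mathcal A)\ge1/2$ for large $N$. Changing variables, conditionally on the values on $\Lambda\setminus\Lambda^\circ$, we obtain
\[
\mathbf P(T\mathcal A)\ge\tfrac12e^{-C\delta N^d}.
\]
On the other hand, $(Tw)^2=w^1$ in a neighbourhood of $B$. So on $T\mathcal A$ the average of $F(\tau_x\eta^2)$ over $B$ is at least $\mu_{N,u}[F]+\epsilon$, once $N$ is large. By \eqref{C},
\[
\mathbf P(T\mathcal A)\le\exp\big(-\epsilon^2|B|/(4C_F)\big).
\]
For small $\delta$ and large $N$ the two bounds are incompatible. This proves Theorem \ref{rough}, and all of Theorem \ref{main} except the statement on $\sigma_N$. \qed

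\section{Surface tension}

We complete the proof of Theorem \ref{main} by deducing the bound on $D^2\sigma_N$ from \eqref{scalar}.

The function $e^{-\beta U}$ and its first derivative are bounded and integrable, and its second derivative is integrable because $U''$ is bounded below. Using the bonds of a spanning tree as coordinates, one sees that $Z_N$ may be differentiated twice under the integral sign. Let $\mu=\mu_{N,u}$, $v\in\R^d$ and $Y=\beta\sum_bU'(\eta(b))v_b$. Then
\[
N^dD^2\sigma_N(u)(v,v)=\beta\sum_b\mu[U''(\eta(b))]v_b^2-\Var_\mu Y .
\]
Let $L$ be the generator of the Dirichlet form $\mu[|Df|^2]$. The functions $Lh$, $h\in C_c^\infty$, are dense in the mean-zero subspace of $L^2(\mu)$. Hence $\Var_\mu Y=\sup_h(-2\mu[YLh]-\mu[(Lh)^2])$. With $a=Dh$, integration by parts and Bochner's formula give
\[
-\mu[YLh]=\beta\sum_b\mu[U''(\eta(b))v_ba_b],\qquad
\mu[(Lh)^2]=\sum_b\mu\big[|Da_b|^2+\beta U''(\eta(b))a_b^2\big].
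\]
Applying \eqref{scalar} to $f=v_b-a_b$, we find
\begin{align*}
N^dD^2\sigma_N(u)(v,v)&=\inf_h\sum_b\mu\big[|Da_b|^2+\beta U''(\eta(b))(v_b-a_b)^2\big]\\
&\ge\tfrac56\beta C_1\inf_h\sum_b\mu[(v_b-a_b)^2].
\end{align*}
The vector $a$ is the lattice gradient of a function on $\T$, so it is orthogonal to $(v_b)$. The last sum is therefore at least $N^d|v|^2$. \qed

\section{Appendix}

\noindent\textbf{Proof of Theorem \ref{limits}(a).}
We build an order-disorder transition into the potential at infinitely many scales. The method is that of Koteck\'y and Shlosman \cite{KS}, which \cite{BK} brought to gradient fields.

Fix a large $\lambda$. Let $U$ be smooth, even and non-decreasing on $[0,\infty)$, with $U=0$ on $[0,1]$ and $U=\lambda^{2k}$ on $[2\lambda^{k-1},\lambda^k]$ for all $k\ge1$. Then $s^2/4-1\le U(s)\le\lambda^2s^2$. Fix $k\ge2$ and let $\beta=J\lambda^{-2k}$ with $J\in[\frac14\log\lambda,\log\lambda]$. The rescaled potential $\tilde U(s)=\beta U(\lambda^{k-1}s)\ge0$ satisfies
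\[
\tilde U\le J/\lambda^2\text{ on }[0,1],\qquad\tilde U\le J\text{ on }[0,\lambda],\qquad
\tilde U(s)\ge J\max\{1,s^2/(4\lambda^2)\}\text{ for }s\ge2.
\]
Consider the zero-tilt torus measure for $\tilde U$, with $N$ even. Put $n=N^2$ and $y=\lambda e^{-2J}$. In this paragraph and the next, $C$ is an absolute constant. Confining all heights to $[-\frac12,\frac12]$ or to $[-\frac\lambda2,\frac\lambda2]$ gives $Z_N\ge\lambda^{-1}(\max\{1,y\}/e)^n$. Call a bond \emph{short} if $|\eta(b)|\le2$, and \emph{long} otherwise. Let $A$ be a set of bonds, and let $c(A)$ be the number of components of the graph $(\T,A)$. Integrate over a spanning tree which contains a spanning forest of $A$, and use $\int_{|s|>2}e^{-\tilde U}\le C\lambda e^{-J}$. This shows that the set of short bonds equals $A$ with probability at most
\begin{equation}\label{pattern}
C^n\lambda^{1+c(A)}e^{-J(2n-|A|)}\max\{1,y\}^{-n}.
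\end{equation}

The measure is reflection positive with respect to lines of sites. By the chessboard estimate \cite{Bi}, the probability that given plaquettes carry given short/long patterns is at most the product of the weights of the patterns. Here the weight of a pattern is the $n$-th root of the probability that its reflections cover the torus. If the pattern has $j$ short bonds, the resulting set $A$ has $|A|=jn/2$. For $j=1,2,3$ it has $c(A)\le(3-j)n/4+N$. For large $N$, \eqref{pattern} therefore bounds the weights by
\[
C\lambda^{-1/4}\quad(j=1,2,3),\qquad Cy\quad(j=0),\qquad C/y\quad(j=4).
\]

Let $S_x$ be the event that all four bonds of the plaquette at $x$ are short. If $\lambda$ is large, then $\mathbf P(S_0)<1/2$ at $J=\frac14\log\lambda$ and $\mathbf P(S_0)>1/2$ at $J=\log\lambda$. Choose $J_N$ with $\mathbf P(S_0)=1/2$. A plaquette with $j=4$ cannot share a bond with one with $j=0$, so two such plaquettes are separated by plaquettes with $1\le j\le3$. The Peierls argument then gives $\mathbf P(S_0\setminus S_x)\le1/8$ for all $x$, if $\lambda$ and $N$ are large.

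A spanning tree also gives $\E\exp(\frac12\sum_b\tilde U(\eta(b)))\le C(\lambda)^n$, so second moments are bounded in $N$. Along a subsequence, $J_N$ converges to some $J$ and the torus measures converge to some $\mu$. After undoing the rescaling, $\mu$ belongs to $\mathcal G_{\beta_k}$ with $\beta_k=J\lambda^{-2k}$. Its one-bond marginals have densities, so $\mu(S_0)=1/2$ and $\mu(S_0\cap S_x)\ge3/8$ for all $x$. Thus $\mu$ is not ergodic. Almost all of its ergodic components lie in $\mathcal G_{\beta_k}$, see \cite{Sh}.

It remains to see that the tilt $h$ of the component vanishes almost surely. Reflection positivity gives
\[
\mu\Big[\tanh\frac{\phi(le_i)-\phi(0)}l\,\tanh\frac{\phi(-le_i)-\phi(0)}l\Big]\ge0 .
\]
As in Lemma \ref{sublin}, the two ratios converge in $L^2$ to $h_i$ and $-h_i$ when $l\to\infty$. So $\mu[\tanh^2h_i]\le0$, and $h=0$. \qed

\bigskip\noindent\textbf{Proof of Theorem \ref{limits}(b).}
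Let $\mu=\mu_{N,Le_1}$ and write $\eta_i(x)=\eta((x,x+e_i))$. Constants may depend on $\beta$ and $d$.

The vector $v=\nabla1_{\{x_2=0\}}$ is supported on bonds of direction $e_2$. With $H=\sum_bU(\eta(b))$, integration by parts gives $\mu[\partial_v^2H]=\beta\mu[(\partial_vH)^2]\ge0$. By shift-invariance, $\mu[U''(\eta_2(0))]\ge0$. This says that $\mu[\eta_2(0)^2]\ge1/3$.

The function $V$ of Lemma \ref{decomp} has $V''(s)\ge cs^2$. Hence $V_1(s)\ge cs^2\int_0^1(1-t)(L+ts)^2dt\ge c'L^2s^2$, and Lemma \ref{energy} gives $\|\eta_1(x)-L\|_{L^2}\le C/L$. Now
\[
\eta_2(x+e_1)-\eta_2(x)=\eta_1(x+e_2)-\eta_1(x).
\]
So for $n\le N$ the average $F=\frac1n\sum_{j=0}^{n-1}\eta_2(je_1)$ satisfies $\|F-\eta_2(0)\|_{L^2}\le C'n/L$. It has mean zero and $|DF|^2\le1/n$, so $\LSI(\rho)$ implies $\mu[F^2]\le1/(\rho n)$. Therefore
\[
3^{-1/2}\le(\rho n)^{-1/2}+C'n/L .
\]
Taking $n=\lfloor L/(4C')\rfloor$ gives $\rho\le10/n$. \qed

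\end{document}
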